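# Dimensional reduction of M5 branes with unbroken R-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $(2,0)$ tensor multiplet on a circle bundle, with a supersymmetry parameter that carries momentum along the circle. Following Gustavsson, we keep the bosonic zero modes and the matching fermionic nonzero modes. If the generator of the circle annihilates the parameter by Clifford multiplication, we construct a non-Abelian Lagrangian for the whole multiplet with eight supersymmetries and $SO(5)$ R-symmetry. This applies to the Fefferman space of every strictly pseudoconvex spin CR five-manifold, and it extends to an infinite Kaluza–Klein tower. In all other cases we prove that no local non-Abelian interaction of these modes, with any number of derivatives, preserves supersymmetry together with $SO(5)$ and the circle symmetry.

## 1 Introduction

The Abelian $(2,0)$ tensor multiplet is supersymmetric on a Lorentzian six-manifold whenever there is a solution to
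$$\nabla_M\varepsilon=\Gamma_M\eta .\tag{1.1}$$
Suppose the manifold is a circle bundle generated by a Killing vector $v$. Ordinary dimensional reduction keeps only the solutions with $\mathcal L_v\varepsilon=0$. We are interested in the others. Let $\xi\neq0$ be a complex 6d Weyl spinor that solves (1.1) and has nonzero momentum,
$$\mathcal L_v\xi=ik\,\xi,\qquad k\neq0 .$$
It gives eight real supersymmetry parameters
$$\varepsilon=\xi\otimes s+\xi^c\otimes s^c,\qquad s\in\mathbb C^4,\tag{1.2}$$
where $s$ is a constant $SO(5)$ spinor and $c$ denotes charge conjugation.

Gustavsson [1] observed that the Abelian theory retains these supersymmetries if one keeps bosons of momentum $0$ and fermions of momentum $\pm k$. He asked when this truncation has a non-Abelian generalization. For the time reduction of $\mathbb R\times S^5$ he gave evidence that it has none. For a null reduction he proposed a Lagrangian after a projection that breaks $SO(5)$ and leaves four of the eight supersymmetries.

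The null case was taken up again in [2]. There the $(2,0)$ Lagrangian with the usual Yukawa couplings was found to require $\mathcal L_v\varepsilon=0$. This requirement was avoided for the $(1,0)$ tensor multiplet, by discarding the hypermultiplet and coupling the remaining fields to the supersymmetry singlet $A+\phi^5v$. In [3] hypermultiplets were included by an R-symmetry twist, which guarantees two supercharges.

Here we answer the question without breaking $SO(5)$. In section 2 we prove the following.

*If $v^M\Gamma_M\xi$ is not identically zero, then no local non-Abelian generalization of the truncated theory is invariant under any nonzero parameter (1.2).*

In section 3 we prove the converse.

*If $v^M\Gamma_M\xi=0$, then for every compact gauge group there is a local non-Abelian generalization that is invariant under all eight parameters (1.2), under $SO(5)$, and under translation along the circle.*

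It will follow that a truncated non-Abelian theory with these two bosonic symmetries has either zero or eight supersymmetries of momentum $\pm k$. In section 3.3 we add the other Kaluza–Klein modes of all the fields and still keep the eight supersymmetries and $SO(5)$. Non-Abelian towers coupled to a zero mode gauge field were introduced in [9]. The supersymmetric towers of [10, 11] are built on a spacelike circle with a constant parameter, and they single out one of the five scalars.

There are many examples. Baum [7] showed that the Fefferman space of any strictly pseudoconvex spin CR manifold carries solutions to (1.1) whose Dirac current $v$ is a regular null Killing vector, with $v^M\Gamma_M\xi=0$ and $\nabla_v\xi=ic\,\xi$ for a real constant $c\ne0$. By (3.1) below, these have $k=2c$. The null reduction in [1] is one example, with $k=\sqrt2/r$. The geometry of [6] is another, and there our parameters are the eight that are lost in the reduction from 32 to 24 supersymmetries.

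We take from [1, 2] the idea of coupling to a singlet gauge field. The new step is to build the singlet from the field strength instead of from a scalar, and to replace the Yukawa couplings by a Pauli coupling. As a geometric object, this singlet is the known canonical extension of a partial connection on a contact manifold [8, Proposition 3.5].

All our results are classical. The interactions contain inverse powers of $k$, and we do not claim that they are unique or that they define the quantum theory of coincident M5 branes.

There are two appendices. Appendix A collects spinor identities, and appendix B proves a lemma used in section 2.

## 2 M5 brane on a circle bundle

We take the six-manifold to be connected and write $\langle\cdot\rangle$ for the average over the circle. We choose a nowhere null one-form $u$ with $u(v)=1$ and $\mathcal L_vu=0$. If $v$ is timelike or null we can take $u$ timelike, and if $v$ is spacelike we can take $u=v/v^2$. The symbol $v$ also denotes the one-form $v_Mdx^M$.

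A form is *horizontal* if $i_v$ annihilates it. Every six-form obeys $\Omega=u\wedge i_v\Omega$, so a horizontal six-form vanishes. For a $p$-form we put
$$\hat X=\tfrac1{p!}X_{M_1\dots M_p}\Gamma^{M_1\dots M_p},$$
and similarly $\hat D=\Gamma^MD_M$. For two-forms we put $X\cdot Y=\frac12X_{MN}Y^{MN}$ and $X\wedge*Y=X\cdot Y\,\mathrm{vol}$.

Since $u$ is not null, a three-form splits uniquely into a selfdual form and a form divisible by $u$. We denote the selfdual piece by $\Pi X$. Thus $u\wedge\Pi X=u\wedge X$. The wedge product vanishes within each of the two summands.

The fields are a gauge field $A$ on the five-dimensional base, a selfdual three-form $H$ and five scalars $\phi^A$ of momentum zero, and a fermion $\psi$ of momenta $\pm k$. All are in the adjoint representation, and $D=\nabla+[A,\cdot\,]$. The invariant inner product on the Lie algebra is left implicit. Square brackets are always Lie brackets, with gamma matrices kept in the order written.

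For the gauge field we use the first order action
$$S_A=\int u\wedge\left(F-\tfrac12i_vH\right)\wedge H+\tfrac12\,u\wedge du\wedge\omega(A).\tag{2.1}$$
The last term is the graviphoton term, as in [4]. We only need that $\delta\omega=2\delta A\wedge F$ up to an exact form. Define
$$\mathcal E=F-i_vH .$$
Contracting $H\wedge\delta H=0$ with $v$ gives $i_v\delta H\wedge H=i_vH\wedge\delta H$. We also have $du\wedge\delta A\wedge H=-u\wedge du\wedge\delta A\wedge i_vH$. After one integration by parts,
$$\delta S_A=\int u\wedge\mathcal E\wedge(\delta H+du\wedge\delta A)+u\wedge\delta A\wedge DH .\tag{2.2}$$
The equations of motion are therefore $F=i_vH$ and $DH=0$. For non-null $v$ the field $H$ is auxiliary, and eliminating it gives the Yang–Mills term. For null $v$ the three components of $H$ with $i_vH=0$ are the Lagrange multiplier of [1, 2, 5].

We need two consequences of (2.2). First, let $C$ be any two-form of momentum zero, and consider the variation
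$$(\delta A,\delta H)=\iota(C):=(-i_vC,\ \Pi DC).$$
The Bianchi identity gives $i_vDH=D\mathcal E$, so
$$C\wedge DH=-u\wedge\delta A\wedge DH+u\wedge C\wedge D\mathcal E .$$
Up to a total derivative, the last term is $-u\wedge\mathcal E\wedge(DC+du\wedge\delta A)$. Hence
$$\delta S_A=-\int C\wedge DH\qquad\text{under }\iota(C).\tag{2.3}$$

Second, $\mathcal E\wedge*Y=u\wedge\mathcal E\wedge i_v{*Y}$ for any two-form $Y$. So a term $\int\mathcal E\cdot Y\,\mathrm{vol}$ in a variation, with $Y$ of momentum zero, is cancelled by adding
$$-\Pi(i_v{*Y})\tag{2.4}$$
to $\delta H$.

The minimally coupled action is
$$S_{\min}=S_A+\int\mathrm{vol}\left(-\tfrac12(D_M\phi^A)^2-\tfrac R{10}(\phi^A)^2+\tfrac i2\bar\psi\hat D\psi\right).\tag{2.5}$$
With $b_{MN}=i\bar\varepsilon\Gamma_{MN}\psi$, consider the variations
$$\begin{aligned}\delta\phi^A&=\langle i\bar\varepsilon\Gamma^A\psi\rangle,\qquad(\delta A,\delta H)=\iota(\langle b\rangle),\\ \delta\psi&=\tfrac12\hat H\varepsilon+\hat D\phi^A\Gamma^A\varepsilon-4\phi^A\Gamma^A\eta .\end{aligned}\tag{2.6}$$
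In appendix A we show that, for any connection $D$ with curvature $F$,
$$i\bar\psi\hat D\left(\tfrac12\hat H\varepsilon\right)\mathrm{vol}=b\wedge DH,\tag{2.7}$$
$$\hat D\left(\hat D\phi^A\Gamma^A\varepsilon-4\phi^A\Gamma^A\eta\right)=\left(D^2-\tfrac R5\right)\phi^A\Gamma^A\varepsilon+[\hat F,\phi^A]\Gamma^A\varepsilon .\tag{2.8}$$
Here (2.7) cancels (2.3), and the first term in (2.8) cancels the variation of the scalars. For an Abelian gauge group nothing is left, and we recover the truncated supersymmetric theory of [1].

By a *local non-Abelian generalization* we mean an action $S_{\min}+S_{\rm int}$ with nonzero structure constants. The density of $S_{\rm int}$ is gauge invariant and at least cubic in $F$, $H$, $\phi^A$, the modes of $\psi$, and their covariant derivatives. At each order in the fields we allow any finite number of derivatives and arbitrary smooth coefficients. The supersymmetry variations may be any local expressions whose linear part is the Abelian (2.6).

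Gauge transformations and antisymmetric combinations of equations of motion extend to symmetries of every such action. So it makes no difference if they are added to (2.6), or if auxiliary fields are eliminated.

### 2.1 The inert fermion

Fix $s\neq0$, and assume that $\hat v\xi\neq0$ at some point. The antisymmetric invariant form $\Omega$ on $SO(5)$ spinors obeys
$$\Omega(s,s)=\Omega(s,\tau^As)=0,\tag{2.9}$$
where $\tau^A$ are the $SO(5)$ gamma matrices. Equivalently, $s$ and $\tau^As$ are orthogonal to $s^c$ in the hermitian product.

Write the momentum $k$ part of $\psi$ as $\chi\otimes s^c$ plus terms orthogonal to $s^c$. The free action does not mix $\chi$ with the other fields. By (2.9) we have $\delta\chi=0$ in (2.6). By (2.9) applied to $s^c$, the field $\chi$ does not occur in the variation of any boson. We will show that such a fermion cannot be charged. We work order by order in the fields, as in [13].

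Suppose a generalization $S=S_2+S_3+\dots$ is supersymmetric, where the subscript counts fields. Take $\varepsilon$ commuting. Then $P=\delta^2=P_0+P_1+\dots$ is a bosonic symmetry, with $P_0$ linear in the fields, and
$$P_0S_3+P_1S_2=0 .\tag{2.10}$$
By (A.1), the variation $P_0\phi^A$ contains neither $A$ nor $H$, and
$$P_0(A,H)=\iota(i_KH)+\text{terms containing }\phi^A .$$
For the rest of this section $\iota$ is the Abelian map. The vector $K$ is a nonzero constant multiple of the Dirac current of $\xi$. It is a conformal Killing vector that commutes with $v$, it is nonzero where $\xi$ is, and $\hat K\xi=0$. So $K$ and $v$ are linearly independent near our point, and we work there.

Let $V[A,H]$ be the part of $S_3$ that is linear in $(A,H)$ and quadratic in $\chi$ and its conjugate. It consists of the minimal coupling $\int A\wedge*j$, where $j$ is the color current of $\chi$, and of terms linear in $F$ or $H$. For $(A,H)=\iota(C)$ with $C$ compactly supported, both $F$ and $H$ depend only on $dC$. Integrating by parts, we get
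$$V[\iota(C)]=\int C\wedge J,\qquad J=i_v{*j}+d\kappa,\tag{2.11}$$
where $\kappa$ is a local expression quadratic in $\chi$. From now on we impose the free Dirac equation on $\chi$. Then $dJ=0$.

Consider the terms in (2.10) that are linear in $(A,H)$ and quadratic in $\chi$. Since $\chi$ is inert, the only such term in $P_0S_3$ is $V[\iota(i_KH)]$. In $P_1S_2$ the term with $P_1\chi$ vanishes by the Dirac equation. What remains is the Hessian of the Abelian $S_A$, evaluated on $(A,H)$ and on the part $(a,h)$ of $P_1(A,H)$ that is quadratic in $\chi$.

Now put $(A,H)=\iota(C)$. The Hessian is symmetric, so we can evaluate it by (2.3), with the result
$$\int i_K(\Pi dC)\wedge J=\int C\wedge dh .$$
The integrand on the left equals $\Pi dC\wedge i_KJ=dC\wedge(1-\Pi)i_KJ$. As $C$ is arbitrary and $dJ=0$, we obtain
$$\mathcal L_KJ=d\left(\Pi i_KJ-h\right).\tag{2.12}$$
The three-form in parentheses is local and selfdual.

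Choose color indices with $f_{abc}\ne0$. In the $a$ component of (2.12), keep the terms bilinear in $\chi_1=\chi^b$ and in the conjugate $\chi_2$ of the color component $c$ of $\chi$. These are independent solutions of the Dirac equation, and $j^M$ becomes a nonzero multiple of $\bar\chi_2\Gamma^M\chi_1$. In appendix B we prove that (2.12), with $K$ independent of $v$, forces $J=dh'$ for a local bilinear $h'$. Then (2.11) gives
$$i_v{*j}=d(h'-\kappa).$$

This is impossible. Choose coordinates $(z,x^1,\dots,x^4)$ on the base with $dz$ not null. Eliminate all $z$-derivatives by the Dirac equation, and pull the identity back to a slice of constant $z$ in a local section of the bundle. It then says that $\bar\chi_2\Gamma^z\chi_1$, times a nonvanishing density, is a total $x$-derivative for arbitrary $\chi_1$ and $\chi_2$ on the slice. Its integral would vanish for all compactly supported data, although $\Gamma^z$ is invertible. This contradiction proves the first statement of the introduction.

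The proof applies to every non-null $v$, and in particular to the time reduction of $\mathbb R\times S^5$. It also applies unchanged to the small vector multiplet of [1], since $s$ and $s^c$ then lie in the same eigenspace of $\tau^5$. This settles the case where the Fierz computation in [1] was inconclusive. Our $\chi$ is the component that had to be set to zero there.

## 3 Null reduction

From now on we assume $\hat v\xi=0$, so that $\hat v\varepsilon=0$ for all the parameters (1.2). A nontrivial solution of (1.1) cannot vanish on an open set, so $v$ is null everywhere. The Dirac current of $\xi$ is then pointwise proportional to $v$. Both are conformal Killing vectors, so the factor is constant, and $\xi$ has no zeros.

### 3.1 The singlet gauge field

Let $w=dv$, which is horizontal. Differentiating $\hat v\varepsilon=0$ gives
$$\tfrac12w_{MN}\Gamma^N\varepsilon+\hat v\Gamma_M\eta=0 .$$
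Contracting with $\Gamma^M$ gives $\hat w\varepsilon=4\hat v\eta$. Since $\mathcal L_v\varepsilon=\hat v\eta+\frac14\hat w\varepsilon$, we find
$$\hat w\varepsilon=2\mathcal L_v\varepsilon,\qquad\hat v\eta=\tfrac12\mathcal L_v\varepsilon .\tag{3.1}$$
Contracting instead with a vector $X$ orthogonal to $v$ gives $\widehat{i_Xw}\,\xi=ik\hat X\xi$.

The kernel of $\hat v$ is the spinor space of the four-dimensional transverse space $v^\perp/v$. The last equation says that the transverse part of $w$ is $k$ times the Kähler form defined by the Weyl spinor $\xi$. It is therefore selfdual, by which we mean the duality that acts nontrivially on $\xi$, and
$$w\cdot w=2k^2 .$$

Put $\xi_+=\xi$ and $\xi_-=\xi^c$. They span the negative chirality part of the kernel of $\hat v$. A horizontal two-form $X$ acts on them only through its selfdual transverse part $X^{sd}$. We define components by
$$\hat X\xi_+=X_0\xi_++X_-\xi_-,\qquad\hat X\xi_-=X_+\xi_+-X_0\xi_- .\tag{3.2}$$
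Then $w_0=2ik$ and $w_\pm=0$. The inner product is a multiple of the trace form, and $w\cdot w=2k^2$ fixes the multiple:
$$X^{sd}\cdot Y^{sd}=-\tfrac14\left(2X_0Y_0+X_+Y_-+X_-Y_+\right).\tag{3.3}$$

Now let $\alpha=i\bar\varepsilon\psi$. From $\bar\varepsilon\hat v=0$ we get $i_vb=-\alpha v$. So (2.6) gives
$$\delta A=\langle\alpha\rangle v,\qquad\delta F=D\langle\alpha\rangle\wedge v+\langle\alpha\rangle w .$$
Because $k\ne0$, we can define
$$\sigma=\frac{w\cdot F}{2k^2},\qquad\mathcal A=A-\sigma v .\tag{3.4}$$
For all eight parameters we then have
$$\delta\sigma=\langle\alpha\rangle,\qquad\delta\mathcal A=0 .$$
We denote the covariant derivative of $\mathcal A$ by $\mathcal D$. Its curvature is
$$\mathcal F=F-D\sigma\wedge v-\sigma w,\qquad\mathcal F_0=0 .\tag{3.5}$$

### 3.2 The non-Abelian Lagrangian

We will show that the action
$$\boxed{\begin{aligned}S=S_A+\int\mathrm{vol}\Big(&-\tfrac12(\mathcal D_M\phi^A)^2-\tfrac R{10}(\phi^A)^2+\tfrac i2\bar\psi\hat{\mathcal D}\psi\\&-\tfrac i4\bar\psi\,[\hat{\mathcal F},\hat v\,\mathcal L_v^{-1}\psi]+\tfrac1{2k^2}\,\sigma\,w^{MN}[\mathcal F_{MP},\mathcal F^P{}_N]\Big)\end{aligned}}\tag{3.6}$$
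is supersymmetric. On the modes that we keep, $\mathcal L_v^{-1}$ is multiplication by $\pm1/(ik)$. Also $(\mathcal D\phi)^2=(D\phi)^2$. So (3.6) is $S_{\min}$ plus terms cubic in $F$ and $\psi$, and it is a local generalization in the sense of section 2. Its invariance under $SO(5)$ and under translation along the circle is manifest.

We use the variations (2.6), with a correction to $\delta H$ that we determine below. Since $\hat v\Gamma^A\varepsilon=0$, we may replace $D$ by $\mathcal D$ in $\delta\psi$. Define
$$\Phi=\sigma+\phi^A\Gamma^A .$$
From $\hat v\hat H+\hat H\hat v=2\widehat{i_vH}$ and (3.5) we get
$$\tfrac12\hat v\hat H\varepsilon=(\hat{\mathcal F}+\sigma\hat w-\hat{\mathcal E})\varepsilon .\tag{3.7}$$

We begin with the first line of (3.6). The connection $\mathcal D$ is not varied, so no terms cubic in $\psi$ arise. For the scalars we apply (2.8) with $\mathcal D$. For the three-form we write $\hat{\mathcal D}=\hat D-\hat v[\sigma,\cdot\,]$ and apply (2.3), (2.7) and (3.7). After the same cancellations as in the Abelian theory, the remaining density is
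$$i\bar\psi[\hat{\mathcal F},\Phi]\varepsilon+i\bar\psi[\sigma,\hat{\mathcal E}]\varepsilon .\tag{3.8}$$

Next comes the Pauli term. The matrix $\hat{\mathcal F}\hat v$ has rank three in the Clifford algebra, so it is even under a Majorana flip. The Lie bracket and $\mathcal L_v^{-1}$ are both antisymmetric. The two fermions therefore contribute equally, and the variation is
$$-\tfrac i2\bar\psi[\hat{\mathcal F},\mathcal L_v^{-1}\hat v\,\delta\psi].$$
By (3.1) and (3.7),
$$\hat v\,\delta\psi=(\hat{\mathcal F}-\hat{\mathcal E})\varepsilon+2\mathcal L_v(\Phi\varepsilon).\tag{3.9}$$
The same combination $\Phi$ has appeared in (3.8) and (3.9). The Pauli term varies into
$$-i\bar\psi[\hat{\mathcal F},\Phi]\varepsilon-\tfrac i2\bar\psi[\hat{\mathcal F},\hat{\mathcal F}]\mathcal L_v^{-1}\varepsilon+\tfrac i2\bar\psi[\hat{\mathcal F},\mathcal L_v^{-1}(\hat{\mathcal E}\varepsilon)],\tag{3.10}$$
and its first term cancels the first term of (3.8), for all five scalars at once.

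For the second term of (3.10) we use $\mathcal F_0=0$ in (3.2), which gives
$$[\hat{\mathcal F},\hat{\mathcal F}]\xi_\pm=\pm[\mathcal F_+,\mathcal F_-]\xi_\pm .$$
Since $\mathcal L_v^{-1}\xi_\pm=\pm\xi_\pm/(ik)$, the two signs cancel, and this term equals
$$-\frac1{2ik}\,\alpha\,[\mathcal F_+,\mathcal F_-].\tag{3.11}$$
On the other hand $[\hat{\mathcal F},\hat{\mathcal F}]=2\hat Z$, where $Z_{MN}=[\mathcal F_{MP},\mathcal F^P{}_N]$. Hence $Z_0=\frac12[\mathcal F_+,\mathcal F_-]$. By (3.3), the last term of (3.6) is
$$\frac{\sigma\,w\cdot Z}{k^2}=\frac1{2ik}\,\sigma\,[\mathcal F_+,\mathcal F_-].$$
Only $\sigma$ varies here, and its variation cancels (3.11).

The two terms containing $\mathcal E$ remain. After integration along the circle they add up to $\mathcal E\cdot Y$, where
$$Y=\langle[\sigma,b]+W\rangle,\qquad W_{MN}=\tfrac i4\left[\mathcal F_{PQ},(\mathcal L_v^{-1}\bar\psi)\Gamma^{PQ}\Gamma_{MN}\varepsilon\right].$$
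We cancel this by (2.4). In summary, (3.6) is invariant off shell under
$$\begin{aligned}\delta A&=\langle i\bar\varepsilon\psi\rangle\,v,&\delta H&=\Pi\left(D\langle b\rangle-i_v{*Y}\right),\\ \delta\phi^A&=\langle i\bar\varepsilon\Gamma^A\psi\rangle,&\delta\psi&=\tfrac12\hat H\varepsilon+\hat{\mathcal D}\phi^A\Gamma^A\varepsilon-4\phi^A\Gamma^A\eta\end{aligned}\tag{3.12}$$
for every parameter (1.2). This proves the second statement of the introduction.

We can now count the supersymmetries of any local generalization that is invariant under $SO(5)$ and circle translations. Its unbroken parameters of momentum $\pm k$ are determined by their momentum $k$ parts. Circle invariance makes these parts a complex vector space. By $SO(5)$ invariance, this space is $T\otimes\mathbb C^4$ for some space $T$ of conformal Killing spinors.

By section 2.1, every element of $T$ is annihilated by $\hat v$. By (3.1), it then lies in the eigenline of $\hat w$ with eigenvalue $2ik$. If both $\xi$ and $f\xi$ solve (1.1), then $(\partial_Mf)\xi=\Gamma_M\eta'$ for some $\eta'$. Contracting with a non-null complex vector that annihilates $f$ gives $\eta'=0$, so $f$ is constant. Thus $\dim T\le1$. The number of supersymmetries is zero or eight, and (3.6) attains the maximum.

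### 3.3 The Kaluza–Klein tower

We now allow any sets of bosonic and fermionic momenta that are symmetric under a change of sign. We require that the bosonic set contains $0$ but not $\pm k$, and that the fermionic set does not contain $0$. If spinors are antiperiodic around the circle, this permits every mode of the six-dimensional multiplet. For either spin structure it permits bosonic momenta $2k\mathbb Z$ and fermionic momenta $k+2k\mathbb Z$. Variations are projected onto the retained modes, and a prime denotes the nonzero bosonic modes.

The new modes of $\phi^A$ and $\psi$ need no further work. Equations (2.8) and (3.9) hold as written for scalars of any momentum, and $\mathcal A$ has momentum zero.

For the tensor field we add a horizontal two-form $B$ and a selfdual three-form $H'$, both without zero modes. We add $\frac12\hat H'\varepsilon$ to $\delta\psi$. Their action is a first order form of the action in [12], coupled to $\mathcal A$:
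$$S_B=\int u\wedge\left(\mathcal L_vB-\tfrac12i_vH'\right)\wedge H'-\tfrac12\,u\wedge\mathcal L_vB\wedge\mathcal DB .\tag{3.13}$$
Put $G=\mathcal DB$, so that $i_vG=\mathcal L_vB$, and put $\mathcal E'=\mathcal L_vB-i_vH'$. For any two three-forms,
$$u\wedge i_vX_1\wedge X_2=X_1\wedge X_2+u\wedge i_vX_2\wedge X_1 .$$
Using this we find
$$\delta S_B=\int\delta G\wedge\left(H'-\tfrac12G\right)+u\wedge\mathcal E'\wedge(\delta H'-\delta G).$$
The term $\int\delta G\wedge G=-\int\delta B\wedge[\mathcal F,B]$ vanishes, because the last integrand is horizontal.

We take
$$\delta B=b'+\mathcal D(\beta v),\qquad\beta=\mathcal L_v^{-1}\alpha',\qquad\delta H'=\Pi\left(\mathcal D\delta B-i_v{*Y'}\right),\tag{3.14}$$
with $Y'$ to be determined. This $\delta B$ is horizontal, and $\delta G=\mathcal Db'+[\mathcal F,\beta]\wedge v$.

The term $\mathcal Db'\wedge H'$ cancels the new contribution (2.7) from the Dirac term. The transverse part of $i_vH'$ is selfdual, so (A.2) turns $[\mathcal F,\beta]\wedge v\wedge H'$ into the density
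$$-[\mathcal F^{sd},\beta]\cdot(\mathcal L_vB-\mathcal E').$$
Also, $\hat v\,\delta\psi$ acquires the term $(\widehat{\mathcal L_vB}-\hat{\mathcal E}')\varepsilon$, which enters the variation of the Pauli term. The terms containing $\mathcal E'$ are cancelled by choosing $Y'=[\mathcal F^{sd},\beta]+W'$. Using (3.3), we are left with
$$T_1=\tfrac14\alpha\left([\mathcal F_+,B_-]+[\mathcal F_-,B_+]\right),\qquad T_2=-\tfrac i2\bar\psi\left[\hat{\mathcal F},\mathcal L_v^{-1}\left(\widehat{\mathcal L_vB}\,\varepsilon\right)\right].$$

Let $B^{(n)}$ be the part of $B$ with $\mathcal L_v=in$. We cancel $T_1+T_2$ by adding the density
$$L_{BB}=\sum_{n\neq0}\frac n8\,B_0^{(n)}\left(\frac{[\mathcal F_+,B_-^{(-n)}]}{n-k}-\frac{[\mathcal F_-,B_+^{(-n)}]}{n+k}\right).\tag{3.15}$$
It is real, because a real two-form has $X_0^*=-X_0$ and $X_\pm^*=-X_\mp$. It is also unchanged under $\xi_+\leftrightarrow\xi_-$, which sends $k\to-k$, $X_0\to-X_0$ and $X_\pm\to X_\mp$. By linearity it is therefore enough to check the cancellation for $\varepsilon=\xi_+\otimes s$.

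Define $y_\pm=i\bar\psi(\xi_\pm\otimes s)$, so that $\alpha=y_+$. For horizontal $X$ we have
$$X\cdot b=-i\bar\psi\hat X\varepsilon=-X_0y_+-X_-y_- .$$
Comparing with (3.3) and using (3.14), we obtain
$$\delta B_0^{(n)}=\frac{2(n+k)}n\,y_+,\qquad\delta B_+^{(n)}=4y_-,\qquad\delta B^{(n)}_-=0,$$
with the appropriate modes understood on the right. In $T_2$,
$$\mathcal L_v^{-1}\left(\widehat{\mathcal L_vB^{(-n)}}\,\varepsilon\right)=\frac n{n-k}\,\hat B^{(-n)}\varepsilon .$$
Three structures contain $B^{(-n)}$, and their coefficients are as follows.

| structure | $T_1$ | $T_2$ | $\delta L_{BB}$ |
|---|---|---|---|
| $y_+[\mathcal F_+,B_-]$ | $\frac14$ | $-\frac n{2(n-k)}$ | $\frac{n+k}{4(n-k)}$ |
| $y_+[\mathcal F_-,B_+]$ | $\frac14$ | $0$ | $-\frac14$ |
| $y_-[\mathcal F_-,B_0]$ | $0$ | $-\frac n{2(n-k)}$ | $\frac n{2(n-k)}$ |

Each row sums to zero. Hence the sum of (3.6), (3.13) and the integral of (3.15) has all eight supersymmetries, as well as $SO(5)$. It is local on the base. As in [9], it is nonlocal along the circle.

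Finally, suppose the set of modes is closed under supersymmetry, as it is for the two infinite towers mentioned above. Put $f=(F+\mathcal L_vB)^{sd}$. When $\mathcal E=\mathcal E'=0$, the light-cone components of the multiplet transform among themselves:
$$\delta f=(\mathcal L_vb+\alpha w)^{sd},\qquad\delta\phi^A=i\bar\varepsilon\Gamma^A\psi,\qquad\delta(\hat v\psi)=\hat f\varepsilon+2\mathcal L_v(\phi^A\Gamma^A\varepsilon).\tag{3.16}$$
These rules contain no Lie brackets. They coincide with the off-shell Abelian 6d rules, with $f=(i_vH)^{sd}$ for an exact three-form $H$ that need not be selfdual.

The Abelian closure relations [1, appendix A] give a Lie derivative along the Dirac current and an $SO(5)$ rotation, up to two kinds of terms. On $\psi$, the Dirac equation appears multiplied by $\Gamma_M$ contracted with $\bar\varepsilon\Gamma^M\varepsilon$ or $\bar\varepsilon\Gamma^M\Gamma^A\varepsilon$. Here both vectors are proportional to $v$, so these terms drop out of $\hat v\psi$. On $H$, there is a multiple of $d\,i_vH^-$, where $H^-$ is the antiselfdual part. It drops out of $f$, because $(i_vH^-)^{sd}=0$.

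So the rules (3.16) close identically. In the non-Abelian theory, the on-shell commutator on $\mathcal A$, $f$, $\phi^A$ and $\hat v\psi$ is therefore the standard one: a translation along the circle plus an $SO(5)$ rotation. We have not computed it on the remaining components.

## A Spinor identities

We use the 11d gamma matrices of [1], with $\{\Gamma_M,\Gamma^A\}=0$ and $\Gamma=\Gamma^{012345}$. The chiralities are $\Gamma\psi=\psi$ and $\Gamma\varepsilon=-\varepsilon$. A bar denotes the Majorana conjugate. Except in section 2.1, the parameter (1.2) is multiplied by an anticommuting constant. Anticommuting spinors obey
$$\bar\lambda\Gamma^{(n)}\psi=(-1)^{n(n+1)/2}\,\bar\psi\Gamma^{(n)}\lambda$$
for a gamma matrix of rank $n$.

We call $H$ selfdual if $\hat H$ annihilates spinors of positive chirality. An example is $e^{125}-e^{034}$. We choose the orientation $\mathrm{vol}=-e^{012345}$.

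To prove (2.7), note that $\Gamma^M\hat H\Gamma_M=0$, so $\eta$ drops out. The matrix $\Gamma^MD_M\hat H$ has the rank four part $\widehat{DH}$ and a rank two part. The two parts cancel on positive chirality, so by duality they are equal on negative chirality. Hence $\hat D(\frac12\hat H\varepsilon)=\widehat{DH}\,\varepsilon$. For any four-form $X$,
$$i\bar\psi\hat X\varepsilon\,\mathrm{vol}=b\wedge X .$$
By Lorentz covariance it is enough to check this for $X=e^{2345}$, where $\Gamma^{2345}\varepsilon=\Gamma_{01}\varepsilon$.

Equation (2.8) follows from $\Gamma^M\Gamma^N\Gamma_M=-4\Gamma^N$ and $\Gamma^M\nabla_M\eta=-\frac R{20}\varepsilon$. The latter is a consequence of (1.1) and the Lichnerowicz formula.

For a commuting $\varepsilon$, the bilinears of rank three and four vanish. The rank five and rank one parts of $\Gamma_{MN}\hat H$ agree on $\varepsilon$, by the same duality argument as above. Therefore
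$$\bar\varepsilon\Gamma^A\hat H\varepsilon=0,\qquad\bar\varepsilon\Gamma_{MN}\hat H\varepsilon=-2H_{MNP}\,\bar\varepsilon\Gamma^P\varepsilon .\tag{A.1}$$

For selfdual $H$, any two-form $X$ and any vector $v$,
$$X\wedge v\wedge H=-(X\cdot i_vH)\,\mathrm{vol}.\tag{A.2}$$
Selfduality gives this up to a sign, which is fixed by $X=e^{12}$, $v=e^5$ and the example above.

Lastly, let $v$ be null. Then $2\widehat{i_vH}=\hat v\hat H+\hat H\hat v$ annihilates the positive chirality spinors in the kernel of $\hat v$. So the transverse part of $i_vH$ is selfdual. For antiselfdual $H$ it is antiselfdual in the same way.

## B Bilinears in solutions of the Dirac equation

By a *bilinear* we mean a form of momentum zero that is bilinear in $\chi_1$, $\chi_2$ and finitely many of their derivatives, taken modulo the free Dirac equations. Let $K$ be a conformal Killing vector that commutes with $v$ and is linearly independent of it. We prove the following local statement.

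*If $J$ is a bilinear four-form and $\mathcal L_KJ=dh$ for a selfdual bilinear $h$, then $J=dh'$ for a selfdual bilinear $h'$.*

Use the coordinates $(z,x)$ of section 2.1. Eliminating $z$-derivatives gives every bilinear a unique normal form. Its *order* is the largest total number of derivatives in that form.

At a given point, replace the derivatives of $\chi_i$ in the terms of top order by a covector $p_i\in\mathbb C^5=\{p:p(v)=0\}$. The components of the resulting symbol lie in the graded $\mathbb C[p_1,p_2]$-module $N=N_1\otimes N_2$, where $N_i$ is the cokernel of the Dirac symbol $\hat p_i$. A derivative acts on symbols as multiplication by $p=p_1+p_2$.

The module $N$ is supported on $p_1^2=p_2^2=0$. By the normal form, it is free of finite rank over the polynomials in the eight $x$-components of $p_1$ and $p_2$. So it is Cohen–Macaulay of dimension eight.

We claim that the equations $K\cdot p=p^2=0$ cut the support down to dimension at most six. The metric on $\mathbb C^5$ has rank five or four. Its null cone is therefore irreducible, and every hyperplane section of the cone has dimension three. The linear form $K\cdot p$ is nonzero, because $K$ is independent of $v$. So $p$ ranges over a set of dimension three.

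For fixed $p$, the remaining equations are $p_1^2=p_1\cdot p=0$. They leave dimension three, unless $p$ lies in the kernel of the metric. That kernel has dimension at most one, and over it $p_1$ ranges over dimension four. The total dimension is at most six, as claimed.

On a Cohen–Macaulay module, homogeneous elements of positive degree that lower the dimension by their number form a regular sequence [14, Theorem 2.1.2]. Hence:

1. Multiplication by $K\cdot p$ and multiplication by $p^2$ are injective on $N$.
2. If $p^2x\in(K\cdot p)N$, then $x\in(K\cdot p)N$.

We also need the identity
$$\big(i_p(p\wedge h)\big)^+=\tfrac12p^2h\tag{B.1}$$
for selfdual $h$, where $+$ is the usual projection onto selfdual forms. For $p^2\ne0$ we have $i_p(p\wedge h)=\frac12p^2(h+rh)$, where $r$ is the reflection along $p$. A reflection reverses duality, so (B.1) holds. Being polynomial in $p$, it holds for all $p$. Together with property 1, it shows that $p\wedge$ is injective on selfdual symbols.

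Now let $J\neq0$ have order $m$ and symbol $J_m$. By these injectivity statements, $h$ also has order $m$, and
$$(K\cdot p)J_m=p\wedge h_m .$$
By (B.1), $p^2h_m$ is divisible by $K\cdot p$. Property 2 gives $h_m=(K\cdot p)g$ for a selfdual symbol $g$ of degree $m-1$, and property 1 then gives $J_m=p\wedge g$. In particular $m=0$ is impossible.

Multiplication by $K\cdot p$ is an injective map of vector bundles in each degree, so $g$ depends smoothly on the point. It is therefore the symbol of a selfdual bilinear, which we also call $g$. Replace $J$ by $J-dg$ and $h$ by $h-\mathcal L_Kg$. The new $h$ is selfdual, because $K$ is conformal Killing. The hypothesis is preserved and the order of $J$ has dropped. After finitely many steps we reach $J=0$, which proves the statement.
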